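\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbf H}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\Hom}{Hom}

\title{Conjugation spaces and essential fixed components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hausmann, Holm and Puppe proved that a compact Hamiltonian $T$-manifold $M$ with a compatible anti-symplectic involution is a conjugation space when $M^T$ is one. We show that the hypothesis is needed only for the \emph{essential} components of $M^T$. These are defined by a divisibility condition on the isotropy weights, and often the minimum is the only one. Alternatively, it suffices to test the components whose index is at most their coindex. Both results come from a theorem valid for every compatible involution: each indecomposable summand of the Bredon homology of $M$ occurs, up to a shift, in such a component. The proofs use only an invariant Morse--Bott function with critical set $M^T$. In that setting, we show that the divisibility condition in the last theorem is best possible.
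\end{abstract}

\maketitle

\section{Introduction}

The mod $2$ cohomology ring of $\R P^n$ is that of $\C P^n$ with the degrees halved. Hausmann, Holm and Puppe \cite{HHP} found the structure behind this. Let $C=\{1,\tau\}$ act on a space $X$ whose mod $2$ cohomology vanishes in odd degrees. They call $X$ a \emph{conjugation space} if there are an additive isomorphism $\kappa\colon H^{2*}(X)\to H^*(X^\tau)$ and an additive section $\sigma$ of $H^{2*}_C(X)\to H^{2*}(X)$ such that, for $a\in H^{2k}(X)$,
\[
\sigma(a)|_{X^\tau}=\kappa(a)u^k+(\text{lower powers of }u)
\quad\text{in } H^*_C(X^\tau)=H^*(X^\tau)[u].
\]
Let $M$ be a compact symplectic manifold with a Hamiltonian action of a torus $T$. Let $\tau$ be an anti-symplectic involution which is \emph{compatible}: $\tau(tx)=t^{-1}\tau(x)$. The main theorem of \cite{HHP}, Theorem 8.3, says that $M$ is a conjugation space if $M^T$ is one.

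Conjugation spaces have since been characterized by homological purity \cite{PRS} and by Kalinin effectivity together with maximality \cite{KR}. Hausmann and Holm \cite{HH} replaced the symplectic form in the theorem by hypotheses on the $1$-skeleton of the action. Their criterion, like the original one, is about the whole of $M^T$. In this article, we ask which components of $M^T$ have to be tested.

Let $f$ be a generic component of the moment map. Its Hessian splits the normal bundle of a component $F$ of $M^T$ as $\nu^-\oplus\nu^+$. Write characters of $T$ additively. For a character $\chi\ne0$, put
\begin{equation}\label{eq:m}
m_F(\chi)=\#\{\text{weights of }\nu^+\text{ in }\Z\chi\}-\#\{\text{weights of }\nu^-\text{ in }\Z\chi\},
\end{equation}
counting with multiplicities. We call $F$ \emph{essential} if, for every $\chi\neq0$, the sequence
\[
m_F(\chi),\ m_F(2\chi),\ m_F(4\chi),\ \dots
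\]
either is identically zero or has its last non-zero term positive. If no weight is divisible by $2$, this just says that $m_F\ge0$. The condition $m_F\geq0$ means that $\prod_{\alpha\in\nu^-}(1-e^\alpha)$ divides $\prod_{\beta\in\nu^+}(1-e^\beta)$ in the representation ring of $T$. Our improvement of the theorem of \cite{HHP} is the following (Theorem~\ref{conj}).

\begin{quote}\itshape
If the essential components of $M^T$ form a conjugation space, then $M$ is a conjugation space. The same holds for the components whose index is at most their coindex.
\end{quote}

For instance, nothing need be assumed about a component at which some weight of $\nu^-$ divides no weight of $\nu^+$. If $M$ is connected and all fixed components lie over vertices of the moment polytope, only the minimum of $f$ remains to be tested.

We deduce this from a result with no hypothesis on $M^T$. Let $\bH$ be the spectrum representing mod $2$ Bredon cohomology. The $\bH$-module $\bH\wedge M_+$ splits over the fixed components (Theorem~\ref{split}). \emph{Each of its indecomposable summands occurs, up to a shift, in $\bH\wedge(F\cup\tau F)_+$ for an essential component $F$} (Theorem~\ref{main}).

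The proofs apply to any closed manifold with an invariant Morse--Bott function whose critical set is $M^T$. In this class, the list of essential weight systems in Theorem~\ref{main} is optimal: not one of them can be removed (Theorem~\ref{optimal}). For the conjugation property alone, no system with $m_F\ge0$ can be removed (Proposition~\ref{nonneg}), and there is a Hamiltonian example whenever the weights are primitive. One might hope that the components with $m_F\ge0$ always suffice. This is true if no weight is even, and also if $M^T$ is finite (Proposition~\ref{isolated}). It is false for a Hamiltonian circle action in dimension $8$ (Example~\ref{flag}).

Two questions remain open. We do not determine, for the conjugation property alone, all the essential systems with a negative value of $m_F$ that are needed. Nor do we know whether the examples of Proposition~\ref{nonneg} and Theorem~\ref{optimal} can always be made Hamiltonian.

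Several ideas are borrowed. Playing a Smith inequality against the Morse inequalities is Frankel's method \cite{Fr}, used for real loci by Duistermaat \cite{Du}. Theorem~\ref{split} is a topological counterpart of the motivic Bia\l ynicki-Birula decomposition \cite{Br}; see \cite{BP} for related results in complex oriented theories. The injectivity of Euler classes goes back to Atiyah and Bott \cite{AB}. Their divisibility is familiar from equivariant maps between representation spheres \cite{MP}. The surgeries in Lemma~\ref{fill} are those of the bordism theory of circle actions \cite{Os,HT}.

\section{Preliminaries}

\subsection{Morse manifolds}\label{ss:morse}

Let $G=T\rtimes C$, where $\tau$ inverts $T$, and let $\mu_k\subset S^1$ be the subgroup of order $k$. A \emph{$\tau$-bundle} is a complex vector bundle with a conjugate-linear involution covering $\tau$. Compact smooth $G$-manifolds are finite $G$-CW complexes \cite{Il}.

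A \emph{Morse manifold} is a closed smooth $G$-manifold $M$ with a $G$-invariant Morse--Bott function $f$ whose critical set is $M^T$. Its components may have different dimensions. The Hamiltonian manifolds of the introduction are examples. Indeed, $f\circ\tau-f$ is locally constant there, and we replace $f$ by $\frac12(f+f\circ\tau)$.

A \emph{piece} of $M$ is the union $F$ of a component of $M^T$ and its image under $\tau$. A generic element of the Lie algebra of $T$ gives complex structures to the bundles $\nu^\pm$ over $F$. As $\tau$ reverses this element, they are $\tau$-bundles. Their complex ranks are denoted by $\lambda^\pm=\lambda^\pm_F$, so the index and coindex are $2\lambda^-$ and $2\lambda^+$.

The \emph{type} of $F$ is the pair $(V^-,V^+)$ of fibres of $\nu^\pm$, regarded as real representations of $T$ without trivial summand. It determines the weights up to sign. Thus \eqref{eq:m} defines a function $m$ for any such pair, and we may speak of essential types. By M\"obius inversion, $m=0$ only if $V^-\cong V^+$. Hence
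\begin{equation}\label{eq:mirror}
\text{if $(V^-,V^+)$ and $(V^+,V^-)$ are both essential, they are equal.}
\end{equation}

After adding to $f$ a small invariant function that is locally constant near $M^T$, we may assume that distinct pieces lie at distinct levels. By equivariant Morse theory \cite{Wa}, passing the level of $F$ attaches a handle $D(\nu^-)\times_FD(\nu^+)$. A compact $G$-manifold built from the empty set by such handles is called a \emph{handlebody}. Its double is a Morse manifold. There, each piece of type $(V^-,V^+)$ has a mirror image of type $(V^+,V^-)$.

If $K\subset T$ is a closed subgroup, then $M^K$ is a Morse manifold, both for $T$ and for $T/K$. It has the same pieces as $M$, with bundles $(\nu^\pm)^K$. For $K=\ker\chi$, the group $T/K$ is a circle, and $m_F(\chi)$ is the value of $\lambda^+-\lambda^-$ in $M^K$.

\subsection{Bredon cohomology}

Let $\R^{p,q}$ be the $p$-dimensional representation of $C$ with $q$ eigenvalues $-1$. Write $S^{p,q}$ for its one-point compactification and $\Sigma^{p,q}$ for the corresponding suspension. Let $\bH$ be the Eilenberg--Mac\,Lane $C$-spectrum of the constant Mackey functor $\Z_2$, and let $H^{p,q}$ be the cohomology it represents. We work in the homotopy category of $\bH$-modules, and put
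\[
\bH X=\bH\wedge X_+,\qquad \bH(X,X')=\bH\wedge X/X',\qquad Q(k)=\Sigma^{2k,k}Q .
\]
The modules $Q(k)$, $k\in\Z$, are the \emph{twists} of $Q$. We use the following known facts, in which $X$ is a finite $C$-complex.

\begin{enumerate}
\item[(B1)] $H^{p,q}(pt)$ is $\Z_2$ if $0\le p\le q$ or $q+2\le p\le0$, and is zero otherwise. Also $H^{p,q}(C)=0$ for $p\ne0$ (see \cite[\S2]{Ma}). By induction on cells, $H^{2i,i}(X)=0$ for $i<0$.

\item[(B2)] $\bH$ is Real oriented \cite{Ar}, \cite[\S2]{HK}. Thus a $\tau$-bundle $\eta$ of rank $r$ over $X$ has a natural, multiplicative Thom class, which induces an equivalence $\bH(D\eta,S\eta)\simeq\bH X(r)$. The powers of the Euler class $c$ of $\mathcal O(1)$ induce an equivalence $\bH\,\mathbb P(\eta)\simeq\bigoplus_{i=0}^{r-1}\bH X(i)$.

\item[(B3)] $X$ is a conjugation space if and only if $\bH X$ is a sum of twists of $\bH$. This is the theorem of Pitsch, Ricka and Scherer \cite{PRS}, applied to $X_+$.

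\item[(B4)] $\bH X$ is a finite sum of \emph{spheres} $\Sigma^{p,q}\bH$ and of suspensions of modules $\bH S(\R^{n,n})$. This is May's theorem \cite{Ma}.
\end{enumerate}

Modules of the second kind in (B4) have trivial geometric fixed points. So neither they nor their smash products with other modules have a sphere as a summand. They are absent exactly when $X$ is equivariantly formal, that is, when $H^*_C(X)\to H^*(X)$ is onto.

By (B1) and (B2), $H^{2,1}(\C P^{n-1})$ is generated by $c$ and injects into ordinary cohomology. Hence the Euler class of $\mathcal O(w)$ is $wc$.

\subsection{Multiplicities}

The \emph{finite} modules form the smallest class that contains the spheres and is closed under cofibres and summands. It contains $\bH X$ for every finite $C$-complex $X$. By (B1),
\begin{equation}\label{eq:finite}
\dim\bigoplus_{k\in\Z}\Hom(Q,Q'(k))<\infty\qquad\text{for finite }Q,Q'.
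\end{equation}
Idempotents split in the category of $\bH$-modules, and a finite ring with no non-trivial idempotent is local. So every finite module is a finite sum of indecomposable modules with local endomorphism rings, and the Krull--Schmidt theorem holds. An indecomposable finite module $P$ \emph{occurs} in $X$ if one of its twists is a summand of $\bH X$.

Fix such a $P$. The maps $Q\to P(k)$ with no right inverse form a subgroup of $\Hom(Q,P(k))$, because the endomorphism ring of $P$ is local. Such maps are stable under precomposition. The quotient $\D^k(Q)$ is therefore an additive contravariant functor of $Q$. It is non-zero exactly when $P(k)$ is a summand of $Q$. For a finite pair we write
\[
\D(X,X')=\bigoplus_k\D^k(\bH(X,X')).
\]
This graded vector space has finite dimension by \eqref{eq:finite}. Multiplication by a class in $H^{2i,i}(X)$ is induced by a module map $\bH(X,X')\to\bH(X,X')(i)$, so it acts on $\D(X,X')$ with degree $i$. By (B2), $\D$ has Thom isomorphisms, and
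\begin{equation}\label{eq:proj}
\D(\C P^{n-1}\times X)=\D(X)[c]/(c^n),\qquad \deg c=1 .
\end{equation}

\section{Splitting over the fixed components}

\subsection{A Smith inequality}

Let $E$ be any finite module. Put
\[
h^j(X,X')=\bigoplus_k\Hom\big(\bH(X,X'),\Sigma^{j,0}E(k)\big),\qquad b_j=\dim h^j .
\]
This is a cohomology theory on finite $C$-complexes. The numbers $b_j$ are finite, and the Thom isomorphisms preserve $j$. For an $O(2)$-space $X$, let
\[
X_{(n)}=S^{2n-1}\times_{S^1}X,\qquad \tau[z,x]=[\bar z,\tau x].
\]

\begin{Proposition}\label{smith}
For every closed $G$-manifold $X$ and every $j$, one has $b_j(X^T)\le b_j(X)$.
\end{Proposition}

\begin{proof}
Choose a circle in $T$ with fixed set $X^T$. Its subgroup $\mu_{2^r}$ has the same fixed set when $r$ is large. Passing successively to the fixed sets of $\mu_2,\mu_4,\dots$, we are reduced to proving $b_j(Z)\le b_j(X)$ for $T=S^1$ and $Z=X^{\mu_2}$.

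The standard cells of $\C P^{n-1}$ filter $X_{(n)}$, with quotients $S^{2i,i}\wedge X_+$ for $0\le i<n$. The same holds for $Z$. Hence
\begin{equation}\label{eq:upper}
b_j(X_{(n)})\le n\,b_j(X),\qquad b_j(Z_{(n)})\le n\,b_j(Z).
\end{equation}
Pull back $\mathcal O(2)$ to $Z_{(n)}$ and to $\C P^{n-1}\times Z$. In both cases the sphere bundle is $(S^{2n-1}/\mu_2)\times Z$, and the Euler class is $2c=0$. The two Gysin sequences give
\[
b_j(Z_{(n)})+b_{j+1}(Z_{(n)})=b_j\big((S^{2n-1}/\mu_2)\times Z\big)=n\,b_j(Z)+n\,b_{j+1}(Z).
\]
So the second inequality in \eqref{eq:upper} is an equality.

The space $X$ is obtained from $Z$ by attaching finitely many cells $O(2)/\Gamma\times D^i$, where $\Gamma\cap S^1$ has odd order $w$. The space $(O(2)/\Gamma)_{(n)}$ is the sphere bundle of $\mathcal O(w)$ over $\C P^{n-1}\times O$, where $O$ is a point or $C$. Its Euler class is $c$. Multiplication by $c$ on $h^*(O)[c]/(c^n)$ has kernel and cokernel isomorphic to $h^*(O)$. Therefore $b_{j+1}(X_{(n)},Z_{(n)})$ is bounded independently of $n$. Finally,
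\[
n\,b_j(Z)=b_j(Z_{(n)})\le n\,b_j(X)+b_{j+1}(X_{(n)},Z_{(n)}).
\]
Divide by $n$ and let $n\to\infty$.
\end{proof}

\subsection{The splitting theorem}

\begin{Theorem}\label{split}
Let $M$ be a Morse manifold. The filtration of $\bH M$ by the sublevel sets of $f$ splits, and so does that by the superlevel sets. Hence, summing over the pieces,
\[
\bH M\simeq\bigoplus_F\bH F(\lambda_F^-)\simeq\bigoplus_F\bH F(\lambda_F^+).
\]
\end{Theorem}

\begin{proof}
Let $\emptyset=M_0\subset\dots\subset M_s=M$ be regular sublevel sets such that $M_i\setminus M_{i-1}$ contains exactly one piece $F_i$. By (B2), $\bH(M_i,M_{i-1})\simeq\bH F_i(\lambda^-_{F_i})$. For any finite $E$, we get
\[
b_0(M_i)\le b_0(M_{i-1})+b_0(F_i),
\]
and equality forces $h^0(M_i)\to h^0(M_{i-1})$ to be onto. These inequalities add up to $b_0(M)\le b_0(M^T)$. By Proposition~\ref{smith}, they are all equalities.

Now take $E=\bH M_{i-1}$. The identity of $E$ lies in $h^0(M_{i-1})$, so it extends to a retraction $\bH M_i\to\bH M_{i-1}$. For the superlevel sets, replace $f$ by $-f$.
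\end{proof}

\section{Essential components}

\subsection{The first occurrence of a summand}

Let $P$ be an indecomposable module occurring in a Morse manifold $M$, and let $\D$ be its multiplicity functor. By Theorem~\ref{split}, $P$ occurs in some piece. Let $F$ be the lowest such piece. For small $\varepsilon>0$, put
\[
N=\{f\le f(F)+\varepsilon\},\qquad N'=\{f\le f(F)-\varepsilon\}.
\]
The ascending manifold of $F$ gives an equivariant inclusion $(D\nu^+,S\nu^+)\subset(N,\partial N)$.

\begin{Lemma}\label{thom}
The maps $\D(N,N')\to\D(N)$ and $\D(N,\partial N)\to\D(D\nu^+,S\nu^+)$ are bijective. Hence
\[
\D^k(N)\cong\D^{k-\lambda^-}(F),\qquad \D^k(N,\partial N)\cong\D^{k-\lambda^+}(F).
\]
\end{Lemma}

\begin{proof}
By Theorem~\ref{split}, $\bH N\simeq\bH(N,N')\oplus\bH N'$. The module $\bH N'$ is a sum of twists of the modules of the lower pieces, on which $\D$ vanishes.

The splitting of the superlevel filtration of $\bH M$ induces a splitting of the filtration of its quotient $\bH(N,\partial N)$. The first step of the latter is $\bH(D\nu^+,S\nu^+)$. The other subquotients are again twists of the modules of the lower pieces.
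\end{proof}

\begin{Lemma}\label{step}
Let $T=S^1$ and $Z=N^{\mu_2}$. Suppose that $\D(Z,\partial Z)\to\D(Z)$ is bijective. Then $\lambda^-\le\lambda^+$. If $\lambda^-=\lambda^+$, then $\D(N,\partial N)\to\D(N)$ is bijective.
\end{Lemma}

\begin{proof}
With the fibrewise circle action and the function induced by $f$, the space $M_{(n)}$ is a Morse manifold. Its pieces are the products of those of $M$ with $\C P^{n-1}$. By \eqref{eq:proj}, the lowest one in which $P$ occurs is $\C P^{n-1}\times F$. The same holds for $(M^{\mu_2})_{(n)}$. Take inverse limits over $n$, degree by degree, and put
\begin{align*}
A&=\varprojlim\D(N_{(n)},\partial N_{(n)}), & B&=\varprojlim\D(N_{(n)}),\\
A'&=\varprojlim\D(Z_{(n)},\partial Z_{(n)}), & B'&=\varprojlim\D(Z_{(n)}).
\end{align*}
Restriction gives a commutative square of graded $\Z_2[c]$-modules
\[
\begin{array}{ccc}
A&\longrightarrow&B\\
\downarrow&&\downarrow\\
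A'&\longrightarrow&B'.
\end{array}
\]
By Lemma~\ref{thom} and \eqref{eq:proj}, each of them is a shifted copy of the free module $\D(F)[c]$. The shifts for $A$ and $B$ are $\lambda^+$ and $\lambda^-$. By naturality of Thom classes, reduction modulo $c$ is restriction to $n=1$. The hypothesis thus says that $A'\to B'$ is bijective modulo $c$. As these are finitely generated graded free modules, it is bijective.

Let $\eta\subset\nu^+$ be the sum of the weight bundles of odd weight, and let $r$ be its rank. By Lemma~\ref{thom}, the map $A\to A'$ is multiplication by the Euler class of $\eta_{(n)}$, for $n$ large. By (B1) and (B2), this class has the form
\[
e_0c^r+e_1c^{r-1}+\dots+e_r,\qquad e_i\in H^{2i,i}(F).
\]
The coefficient $e_0\in H^{0,0}(F)=H^0(F/C)$ can be computed in ordinary cohomology at a point of $F$. It is the product of the weights of $\eta$, so $e_0=1$. Multiplication by a monic polynomial is injective on $\D(F)[c]$. Therefore $A\to A'$ is injective, and the square shows that $A\to B$ is injective.

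Since $\D(F)\ne0$, comparing the lowest non-zero degrees of $A$ and $B$ gives $\lambda^-\le\lambda^+$. If $\lambda^-=\lambda^+$, then $A$ and $B$ have the same finite dimension in each degree. So $A\to B$ is bijective, and so is its reduction modulo $c$.
\end{proof}

\begin{Proposition}\label{lowest}
The lowest piece $F$ in which $P$ occurs is essential.
\end{Proposition}

\begin{proof}
Otherwise there is a character $\chi\neq0$ with $m_F(\chi)<0$ and $m_F(2^i\chi)=0$ for all $i\ge1$. Put $K_i=\ker(2^i\chi)$ and $Z_i=N^{K_i}$. The circle $T/K_i$ acts on $Z_i$, and its subgroup of order $2$ has fixed set $Z_{i+1}$.

For large $i$ we have $Z_i=N^T$, which has no boundary. So $\D(Z_i,\partial Z_i)\to\D(Z_i)$ is bijective. Lemma~\ref{step}, applied to $M^{K_i}$, shows by descending induction that this map is bijective for all $i\ge1$. Applied to $M^{K_0}$, it then gives $m_F(\chi)\ge0$, a contradiction.
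\end{proof}

\subsection{The main theorems}

\begin{Theorem}\label{main}
Let $M$ be a Morse manifold. Every indecomposable module that occurs in $M$ occurs in an essential piece. It also occurs in a piece with $\lambda^-\le\lambda^+$.
\end{Theorem}

\begin{proof}
The first assertion is Proposition~\ref{lowest}. For the second, consider the Laurent polynomials $d_X(t)=\sum_k\dim\D^k(X)\,t^k$. By Theorem~\ref{split},
\[
\sum_Ft^{\lambda_F^-}d_F(t)=d_M(t)=\sum_Ft^{\lambda_F^+}d_F(t).
\]
Differentiating at $t=1$ gives $\sum_F(\lambda_F^+-\lambda_F^-)\,d_F(1)=0$. The numbers $d_F(1)$ are non-negative and not all zero. So some $F$ with $d_F(1)>0$ has $\lambda_F^-\le\lambda_F^+$.
\end{proof}

\begin{Theorem}\label{conj}
Let $M$ be a compact Hamiltonian $T$-manifold with a compatible smooth anti-symplectic involution, or any Morse manifold. Suppose that one of the following is a conjugation space:
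\begin{enumerate}
\item[(a)] the union of the essential components of $M^T$;
\item[(b)] the union of the components of $M^T$ whose index is at most their coindex.
\end{enumerate}
Then $M$ and $M^T$ are conjugation spaces. The same statement holds with ``equivariantly formal for $C$'' in place of ``conjugation space''.
\end{Theorem}

\begin{proof}
By (B3) and Theorem~\ref{main}, every indecomposable summand of $\bH M$ is a twist of $\bH$. By Theorem~\ref{split}, the same is true of $\bH M^T$. Apply (B3) again. For equivariant formality, use (B4), with spheres in place of twists of $\bH$.
\end{proof}

\begin{Corollary}\label{minimum}
Let $M$ be a connected Hamiltonian manifold as in Theorem~\ref{conj}. Suppose that, at each fixed component other than the minimum of $f$, some weight $\alpha$ of $\nu^-$ has no integer multiple among the weights of $\nu^+$. If the minimum is a conjugation space, then so is $M$.
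\end{Corollary}

\begin{proof}
At such a component, $m_F(\alpha)<0$ and $m_F(2^i\alpha)\le0$ for all $i$. So it is not essential.
\end{proof}

The hypothesis on the weights holds if they are pairwise linearly independent at each fixed component. It also holds if every fixed component lies over a vertex of the moment polytope, since the weights at such a component lie in a cone containing no line.

\subsection{Isolated fixed points}

\begin{Proposition}\label{isolated}
Let $M$ be a Morse manifold with $M^T$ finite. If $\tau$ fixes every $p\in M^T$ with $m_p\ge0$, then it fixes all of $M^T$, and $M$ is a conjugation space.
\end{Proposition}

\begin{proof}
Suppose that $\tau$ moves a fixed point, and let $\{p,\tau p\}$ be the lowest piece with two points. We show that $m_p(\chi)\ge0$ for all $\chi$, which is a contradiction. Passing to $M^{\ker\chi}$, it suffices to prove $\lambda^-\le\lambda^+$ when $T=S^1$.

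Let $N'\subset N$ be the sublevel sets just below and above $p$. We use rational $T$-equivariant cohomology, on which $\tau$ acts through $[z,x]\mapsto[\bar z,\tau x]$. On $H_T^{2k}(pt;\Q)$ it acts by $(-1)^k$.

All handles have even index. So there is a class $v\in H_T^{2\lambda^+}(N,\partial N;\Q)$ restricting to the Thom class on the ascending disc of $p$, and to zero on that of $\tau p$. The class $v'=v-(-1)^{\lambda^+}\tau^*v$ is non-zero at $p$ and vanishes at every fixed point of $N'$. As $H_T^*(N';\Q)$ is a free module, the localization theorem gives $v'|_{N'}=0$. Hence $H_T^{2\lambda^+}(N,N';\Q)\ne0$, which forces $\lambda^-\le\lambda^+$.

Thus $\tau$ fixes $M^T$. The last assertion follows from Theorem~\ref{split} and (B3).
\end{proof}

\section{Optimality}

By Theorem~\ref{split} and (B3), a Morse manifold is not a conjugation space if one of its pieces is not. We use this below without further mention.

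\subsection{Hamiltonian examples}

The next two examples are connected smooth projective varieties over $\R$, with an action of a split torus. Averaging gives a $T$-invariant K\"ahler form that complex conjugation reverses. The action has fixed points, so it is Hamiltonian \cite{Fr}. Let $\Gamma$ be the conic $z_0^2+z_1^2+z_2^2=0$. It has no real point, so it is not a conjugation space.

\begin{Example}\label{quadric}
Consider an essential type with primitive weights, and fix a generic $\xi$ in the Lie algebra of $T$. Since $m\geq0$, the weights can be written $-\alpha_1,\dots,-\alpha_r$ for $V^-$ and $\alpha_1,\dots,\alpha_r,\beta_1,\dots,\beta_s$ for $V^+$, with all $\alpha_i$ and $\beta_j$ positive on $\xi$. Let
\[
M=\Big\{z_0^2+z_1^2+z_2^2=\sum_{i=1}^r x_iy_i\Big\}\times\mathbb P(\C\oplus\C_{\beta_1}\oplus\dots\oplus\C_{\beta_s}).
\]
The first factor is a quadric in $\C P^{2r+2}$, and $z_i,x_i,y_i$ have weights $0,-\alpha_i,\alpha_i$. Its fixed components are $\Gamma$, with weights $\pm\alpha_i$, and linear spaces defined over $\R$.

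So the pieces of $M$ that are not conjugation spaces are the $\Gamma\times F'$, where $F'$ is a fixed component of the second factor. For $F'=\mathbb P(\C)$ we get the given type. If $F'$ corresponds to a weight $\beta$, then $m(\beta)=-1$ and $m(2^i\beta)=0$ for $i\ge1$, so the piece is not essential. Thus the given type cannot be removed from Theorem~\ref{conj}(a).

For $T=S^1$, these pieces have $(\lambda^-,\lambda^+)$ equal to $(r,r+s)$ and, if $s>0$, to $(r+1,r)$. So no pair with $\lambda^-\le\lambda^+$ can be removed from Theorem~\ref{conj}(b).
\end{Example}

\begin{Example}\label{flag}
Let $X=\{([p],[q])\in\C P^2\times\C P^2\mid\sum p_iq_i=0\}$, and let $\iota$ exchange the factors. The fixed set of $\iota$ is $\Gamma$. The involution $(x,z)\mapsto(\iota x,-z)$ of $X\times\C P^1$ has fixed set $\Gamma\times\{0,\infty\}$. Blow this up and divide by the involution, which now fixes exactly the exceptional divisor. The quotient $M$ is a smooth projective variety of complex dimension $4$. The circle acts on it through $\C P^1$.

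The fixed set consists of two copies of $Z=(\mathrm{Bl}_\Gamma X)/\iota$ and two copies of $\Gamma$. If $x,y$ are normal coordinates to $\Gamma$ in $X$ which $\iota$ negates, then $(x/z,y/z,z^2)$ are normal coordinates to the first copy of $\Gamma$ in $M$. So the weights there are $(-1,-1,2)$. At the second copy they are $(1,1,-2)$. In both cases $m$ takes a negative value, and only the first copy is essential.

The space $\mathrm{Bl}_\Gamma X$ consists of the triples $(\Pi,[p],[q])$, where $\Pi\subset\C^3$ is a plane containing $p$ and $q$, and $\sum p_iq_i=0$. The product $pq\in\mathrm{Sym}^2\Pi$ identifies $Z$ with the projectivized kernel of the map $\mathrm{Sym}^2\Pi\to\C$ given by the bilinear form. No plane is totally isotropic, so this kernel is a $\tau$-bundle of rank $2$ over the dual projective plane. By (B2) and (B3), $Z$ is a conjugation space.

Hence all the pieces with $m\ge0$ are conjugation spaces, but $M$ is not.
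\end{Example}

\subsection{Types with $m\ge0$}

From now on, $V^\pm$ are written as sums of weight lines, with $\tau$ acting by complex conjugation.

\begin{Proposition}\label{nonneg}
Let $(V^-,V^+)$ be a type with $m\ge0$. There is a Morse manifold with $M^T$ finite which is not a conjugation space, although $\tau$ fixes every essential fixed point of any other type.
\end{Proposition}

\begin{proof}
For a closed subgroup $K\subset T$, the difference $\dim_\C(V^+)^K-\dim_\C(V^-)^K$ is the sum of the $m(\chi)$ over the primitive characters $\pm\chi$ of $T/K$. So it is non-negative. If a subgroup $L\not\subset T$ of $G$ meets $T$ in $K$, then $(V^\pm)^L$ is a real form of $(V^\pm)^K$. Hence $\dim(V^-)^L\le\dim(V^+)^L$ for all closed $L\subset G$. A $G$-map $g\colon S(V^-)\to S(V^+)$ can therefore be built cell by cell, and we may take it smooth.

A product of rotating $2$-spheres has a fixed point of type $(V^-,V^+)$, and conjugation fixes all its $T$-fixed points. The sublevel set just below that point is a handlebody whose boundary contains $S(V^-)\times D(V^+)$. The two $T$-equivariant embeddings
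\[
(x,y)\longmapsto\big(x,\ \pm\tfrac i2g(x)+\tfrac14y\big)
\]
of this tube into itself are disjoint, and $\tau$ exchanges them. Attach a handle along each, and take the double. The fixed points moved by $\tau$ are the centres of the two new handles and their mirror images. We conclude by \eqref{eq:mirror}.
\end{proof}

So the list of types in Proposition~\ref{isolated} is optimal, and no type without even weights can be removed from Theorem~\ref{conj}(a).

\subsection{Arbitrary essential types}

We first give a geometric consequence of being essential.

\begin{Lemma}\label{section}
Let $T=S^1$ and let $(V^-,V^+)$ be essential. There is a smooth $G$-map $g\colon S(V^-)\to V^+$ with no zero on $S(V^-)^\tau$.
\end{Lemma}

\begin{proof}
For $k\geq1$, let $R_k^\pm$ be the real span of the basis vectors of $V^\pm$ whose weight is divisible by $k$. The element $\iota_k=e^{\pi i/k}$ acts on $R_k^\pm$ as an involution with fixed space $R_{2k}^\pm$. Let $e_k$ be the sum of the basis vectors of $R_k^+$. Let $\Omega_k\subset R_k^+$ be the convex cone generated by $0$ and the vectors $-e_{2^ik}$ for which $i\ge0$ and $m(2^ik)>0$. We claim that
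\begin{equation}\label{eq:cone}
\Omega_k\cap R_l^+\subset\Omega_l\qquad\text{if }k\mid l .
\end{equation}
The generators have non-positive coordinates, so the left side is generated by those $-e_{2^ik}$ that lie in $R_l^+$. For such a generator, let $l'$ be the least common multiple of $2^ik$ and $l$. It is $l$ times a power of $2$, and $R_{l'}^+=R_{2^ik}^+$. Hence $e_{l'}=e_{2^ik}$ and $m(l')\ge m(2^ik)>0$. This proves \eqref{eq:cone}.

By descending induction on $k$, we construct compatible $\iota_k$-equivariant maps $g\colon S(R_k^-)\to R_k^+\setminus\Omega_k$. The map is already defined on $\Sigma=\bigcup_{l>1}S(R_{lk}^-)$. There it is $\iota_k$-equivariant, and it avoids $\Omega_k$ by \eqref{eq:cone}.

Suppose first that $m(2^ik)>0$ for some $i\ge1$. Then $e=e_{2^ik}$ is fixed by $\iota_k$. Adding a non-negative multiple of $e$ preserves the complement of $\Omega_k$, and adding a large multiple moves any bounded set off $\Omega_k$. Extend $g$ equivariantly to a map into $R_k^+$. Then add $\psi e$, where $\psi\geq0$ is invariant, vanishes on $\Sigma$, and is large outside a small neighbourhood of $\Sigma$.

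Otherwise $m(k)\ge0$, because the type is essential. Let $d=\dim R_k^-$. If $m(k)=0$, then $\Omega_k=\{0\}$ and $\dim R_k^+=d$. If $m(k)>0$, then $\Omega_k$ is a ray and $\dim R_k^+>d$. In both cases $R_k^+\setminus(\Omega_k\cup\iota_k\Omega_k)$ is $(d-2)$-connected. The sphere $S(R_k^-)$ is obtained from $\Sigma$ by attaching free $\iota_k$-cells of dimension at most $d-1$. So $g$ extends.

We now have a nowhere zero map on $S(R_1^-)=S(V^-)^\tau$. Suppose that $x$ and $tx$ are both real, and that $x$ has isotropy group $\mu_k$. Then $t$ acts on $R_k^\pm$ as $1$ or as $\iota_k$. So the formula $g(tx)=tg(x)$ defines a $G$-map on $T\cdot S(V^-)^\tau$. Extend it to $S(V^-)$, approximate by a smooth map, and average over $G$.
\end{proof}

A sequence of finite modules is \emph{bounded} if each term is a sum of at most $n$ twists of modules from a fixed finite set, with $n$ fixed. Summands of the terms of a bounded sequence form a bounded sequence, by the Krull--Schmidt theorem.

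\begin{Lemma}\label{bounded}
If two of the three terms in a sequence of cofibre sequences are bounded, so is the third.
\end{Lemma}

\begin{proof}
Suspension preserves boundedness, so consider the cofibres of maps between two bounded sequences. By \eqref{eq:finite}, a matrix entry of such a map vanishes unless the two twists involved differ by at most a fixed constant. The map is thus a sum of boundedly many blocks, each involving boundedly many summands whose twists lie in an interval of bounded length. Up to twist, there are only finitely many such blocks.
\end{proof}

A sequence of $C$-spaces $X_a$ is called bounded if $\bH X_a$ is. A sequence of $O(2)$-manifolds $X_a$ is called \emph{orbitwise bounded} if $X_a^{\mu_l}/S^1$ is bounded for every $l\geq1$.

Let $X$ be an $O(2)$-manifold. A \emph{normal structure} on $X$ is a $\tau$-bundle $\zeta$ with a compatible circle action, together with an equivariant real-linear map $\theta\colon TX\to\zeta$. We require that, at each point $x$, $\theta$ be bijective on the sums of the non-trivial isotypic components of the isotropy group $S^1_x$.

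\begin{Lemma}\label{fill}
Let $X_a$ be an orbitwise bounded sequence of closed $O(2)$-manifolds with normal structures of bounded rank. Suppose that all isotropy groups in $S^1$ have order at most $k$. Then $X_a$ bounds a handlebody $N_a$ such that $N_a^{S^1}$ is bounded.
\end{Lemma}

\begin{proof}
We use induction on $k$, the manifolds being empty for $k=0$. We drop the index $a$.

The group $S^1/\mu_k$ acts freely on $X^{\mu_k}$, with bounded quotient $F$. Thus $X^{\mu_k}=S(L)$ for a $\tau$-line bundle $L$ over $F$, on which $S^1$ acts with weight $k$. The normal structure makes the normal bundle of $X^{\mu_k}$ a $\tau$-bundle. Split it under $\mu_k$. After twisting the circle action by $t^{-w}$, the summand with character $t^w$ descends to $F$. So the normal bundle is the pull-back of $W=\bigoplus_{0<w<k}W_w$, where $W_w$ is a $\tau$-bundle over $F$ of weight $w$.

Attach $D(L)\times_FD(W)$ to $X\times[0,1]$ along the tube $S(L)\times_FD(W)$. In the new boundary $X'$, this tube is replaced by $D(L)\times_FS(W)$. All isotropy groups of $X'$ have order less than $k$. It remains to check that $X'$ satisfies the other two hypotheses. The handlebody for $X'$, followed by this cobordism read backwards, is then the required one.

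On the tube, $\zeta$ is the pull-back of $\zeta_0\oplus W$, where $\zeta_0$ is a $\tau$-bundle over $F$ with trivial circle action. The component $W\to W$ of $\theta$ is the identity along $S(L)$. By linear interpolation in a thin tube, we may assume that $\theta$ is the projection onto $W$ there. Now glue $\zeta\oplus\C$ to $\zeta_0\oplus W\oplus L$, using the tautological trivialization of $L$ over $S(L)$. On $D(L)\times_FS(W)$, let $\theta$ be the projection onto $W\oplus L$, with the $L$-component cut off away from the zero section of $L$. Isotropy groups act trivially on $L$ away from the zero section, so this is a normal structure on $X'$.

The complements $X\setminus S(L)$ and $X'\setminus S(W)$ are equivariantly diffeomorphic. By Lemma~\ref{bounded}, $X'$ is orbitwise bounded if $S(W')/S^1$ is bounded for each sum $W'$ of some of the $W_w$. We may assume that their ranks are constant. The bundle $S(W')$ is a fibrewise join, hence a finite homotopy colimit of fibre products $\prod_{w\in I}S(W_w)$. The quotient of such a product by $S^1$ is a principal bundle over $\prod_{w\in I}\mathbb P(W_w)$, whose group is the torus $(S^1)^I/S^1$. So it is obtained from $F$ by taking, a bounded number of times, projective bundles and sphere bundles of $\tau$-bundles of bounded rank. It is bounded by (B2) and Lemma~\ref{bounded}.
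\end{proof}

\begin{Theorem}\label{optimal}
For every torus $T$ and every essential type $(V^-,V^+)$, there are a Morse manifold $M$ and an indecomposable module that occurs in $M$ but in no essential piece of any other type.
\end{Theorem}

\begin{proof}
Suppose first that $T=S^1$, and take $g$ as in Lemma~\ref{section}. On $Y=S(V^-)\times S(V^+\oplus\R)$, consider the $G$-invariant function
\[
\varphi(x,y,s)=\operatorname{Re}\langle y,g(x)\rangle .
\]
At a $\tau$-fixed zero of $\varphi$, the vector $(0,g(x),0)$ is tangent to $Y$, and $d\varphi$ is positive on it. So we can choose $\varepsilon>0$ such that $\pm\varepsilon$ are regular values and $B=\varphi^{-1}[-\varepsilon,\varepsilon]$ contains no $\tau$-fixed critical point. Put $B_\pm=\varphi^{-1}(\pm\varepsilon)$. For $a\ge1$, let
\[
X_a=\{(b,z_1,z_2)\in Y\times\R^{a+1,0}\times\R^{a+1,a}\mid |z_1|^2=\varepsilon+\varphi(b),\ |z_2|^2=\varepsilon-\varphi(b)\}.
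\]
This is a closed $G$-manifold, and its isotropy groups in $S^1$ have bounded order. It is a regular level set of invariant functions, so the projection to $V^-\oplus V^+$ gives it a normal structure.

Let $S_1\cong S^{a,0}$ and $S_2\cong S^{a,a}$ be the unit spheres of the last two factors, and let $F_a=S_1\times S_2$. The function $\varphi$ vanishes on $S(V^-)\times\{(0,1)\}$. Over a neighbourhood of this set, $X_a$ therefore contains a tube $F_a\times S(V^-)\times D(V^+)$ of codimension zero.

We claim that $X_a$ is orbitwise bounded. It is the homotopy colimit of the diagram
\[
B_-\times S_2\leftarrow B_-\times F_a\to B\times F_a\leftarrow B_+\times F_a\to B_+\times S_1 .
\]
Replacing $B_\pm$ by $B$ gives $B\times(S_1*S_2)$. This is orbitwise bounded, since $S_1*S_2=S^{2a+1,a}$ and $B$ does not depend on $a$.

Now fix $l$. An $S^1$-orbit preserved by $\tau$ contains a $\tau$-fixed point, and the gradient of $\varphi$ has no zero on $S^1\cdot B^\tau$. Its flow shows that the inclusions $B_\pm^{\mu_l}/S^1\subset B^{\mu_l}/S^1$ are homotopy equivalences on the $\tau$-fixed sets. Their cofibres are thus equivalent to finite complexes with free cells only, independent of $a$. The smash product of a free cell with any representation sphere gives a twist of $\bH C$ or of $\Sigma^{1,0}\bH C$. So these cofibres remain bounded when smashed with $S_{1+}$, $S_{2+}$ or $F_{a+}$. The claim follows from Lemma~\ref{bounded}.

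By Lemma~\ref{fill}, $X_a$ bounds a handlebody with bounded fixed set. Attach $F_a\times D(V^-)\times D(V^+)$ along the tube, and let $M_a$ be the double. Its fixed set consists of a bounded part and of two copies of $F_a$, of types $(V^-,V^+)$ and $(V^+,V^-)$. We have
\[
\bH F_a\simeq\bH\oplus\Sigma^{a,0}\bH\oplus\Sigma^{a,a}\bH\oplus\bH(a).
\]
Call $p-2q$ the \emph{excess} of the sphere $\Sigma^{p,q}\bH$. It is unchanged by twisting. The largest excess in $F_a$ is $a$. For large $a$, every sphere occurring in the bounded part has smaller excess. So $\Sigma^{a,0}\bH$ occurs only in the two copies of $F_a$, and \eqref{eq:mirror} finishes the proof for a circle.

For a general torus, group the weights according to the $r$ lines that they span. On each line, a primitive character $T\to S^1$ turns them into an essential type for the circle. Let $M$ be the product of the $r$ resulting manifolds $M_a$, for one large $a$, with the sum of their Morse--Bott functions. By (B4), the spheres occurring in a product are the smash products of spheres occurring in the factors, and excesses add. So $\Sigma^{ra,0}\bH$ occurs exactly in the pieces that are products of $r$ copies of $F_a$. Such a product is essential only if each factor is. By \eqref{eq:mirror}, its type is then $(V^-,V^+)$.
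\end{proof}

\end{document}
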